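# Tridiagonal pairs of q-Racah type as modules for the q-tetrahedron algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ito, Rosengren and Terwilliger showed that, for $q$ not a root of unity, every Leonard pair of $q$-Racah type has the form $ax_{01}+a^{-1}x_{12}$, $bx_{23}+b^{-1}x_{30}$ on a module for the $q$-tetrahedron algebra. We prove this for every tridiagonal pair of $q$-Racah type, in any characteristic and also when $q$ is a root of unity. We classify all the module structures with this property. Their number is an explicit product, generically $2^d$ in diameter $d$. As consequences, the compact basis has an analogue for all these pairs, and their shape polynomial factors as conjectured by Ito and Terwilliger.

## 1. Introduction

Let $\mathbb F$ be an algebraically closed field, and let $q\in\mathbb F^\times$ satisfy $q^4\ne1$. Put $\langle m\rangle=q^m-q^{-m}$ and $h=\langle1\rangle$.

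The algebra $\boxtimes_q$ has generators $x_{ij}$, where $i,j\in\mathbb Z_4$ and $j-i\in\{1,2\}$. We abbreviate $x_i=x_{i,i+1}$. The relations are:

- $x_{ij}x_{ji}=1$ for $j-i=2$;
- the $q$-Weyl relations $qx_{ij}x_{jk}-q^{-1}x_{jk}x_{ij}=h$ for distinct $i,j,k$;
- the cubic $q$-Serre relations between $x_i$ and $x_{i+2}$.

A *tridiagonal pair* (TD pair) consists of two diagonalizable operators $A,B$ on a finite-dimensional space $V\neq0$. Each acts block tridiagonally on a suitable ordering of the eigenspaces of the other, and they have no common invariant subspace except $0$ and $V$. A *Leonard pair* is a TD pair whose eigenspaces all have dimension one.

### 1.1. Previous results

The main application in [IRT, §16] is the following. If $q$ is not a root of unity, every Leonard pair of $q$-Racah type acts as

$$ax_{01}+a^{-1}x_{12},\qquad bx_{23}+b^{-1}x_{30}\tag{1}$$

on an evaluation module $\mathbf V_d(t)$ for $\boxtimes_q$. For general TD pairs, the closest results I know are these.

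- For $q$ not a root of unity, two degenerate versions of (1) are understood. Ito and Terwilliger treated $q$-geometric pairs [IT1], and Funk-Neubauer treated $q$-mixed pairs [FN].
- Terwilliger proved that the elements (1) satisfy the $q$-Dolan/Grady relations [T1]. He also attached two $\boxtimes_q$-module structures to each TD pair of $q$-Racah type [T2]. That construction expresses only the first member of the pair in the form (1).
- For $\mathbb F=\mathbb C$ and $q$ not a root of unity, Ito and Terwilliger realized these TD pairs on tensor products of evaluation modules for the quantum loop algebra, with an exact irreducibility criterion [IT4]. Ito announced a tensor product description of all complex TD pairs [I], with the details deferred.
- Over any algebraically closed field, TD pairs are classified by their parameter arrays [IT3, INT]. This classification does not give a tensor product structure.

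### 1.2. Notation

Fix $d\ge1$ with $q^{2i}\ne1$ for $1\le i\le d$. For $\alpha,\beta\in\mathbb F$ put

$$\theta_i=q^{d-2i}+\alpha q^{2i-d},\qquad \theta_i^*=q^{2i-d}+\beta q^{d-2i}.$$

We always assume that $\theta_0,\dots,\theta_d$ are distinct and that $\theta^*_0,\dots,\theta^*_d$ are distinct. Distinctness already forces the stated condition on the powers $q^{2i}$.

An *$(\alpha,\beta)$-pair* is a TD pair with these eigenvalues, listed in tridiagonal order. The $q$-Racah case is $\alpha\beta\ne0$. The normalization (1) is recovered by taking $\alpha=a^{-2}$, $\beta=b^{-2}$ and passing to $aA,bB$.

We use three published facts about TD pairs. Let $E_i$ and $E_i^*$ be the eigenprojections of $A$ and $B$.

**(F1)** [ITT, Lemma 4.5, Theorem 4.6] The two operators have equally many eigenspaces. There is a *split decomposition* $V=\bigoplus V_i$ with

$$\sum_{j\le i}V_j=\sum_{j\le i}E_j^*V,\qquad \sum_{j\ge i}V_j=\sum_{j\ge i}E_jV.$$

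Define $R=A-\theta_i$ and $L=B-\theta_i^*$ on $V_i$. Then $RV_i\subseteq V_{i+1}$ and $LV_i\subseteq V_{i-1}$.

**(F2)** [NT, Theorems 1.3, 1.6] We have $\dim V_0=1$. Let $\zeta_i$ be the eigenvalue of $L^iR^i$ on $V_0$. The sequences $\theta_i,\theta_i^*,\zeta_i$ determine the pair up to isomorphism.

**(F3)** [INT, Theorem 3.1] We have $\zeta_d\ne0$ and

$$\Sigma:=\sum_{i=0}^d\frac{\zeta_i}{\prod_{j=1}^i(\theta_0-\theta_j)(\theta_0^*-\theta_j^*)}\ne0 .$$

Following [IT3, IT4], up to normalization, define the *Drinfel'd polynomial*

$$P(\lambda)=\sum_{i=0}^d\frac{\zeta_i}{(\langle1\rangle\cdots\langle i\rangle)^2}\prod_{j=0}^{d-i-1}(\omega_j-\lambda),\qquad \omega_j=\alpha q^{-2j}+\beta q^{2j}.\tag{2}$$

It determines the $\zeta_i$, and hence the $(\alpha,\beta)$-pair.

A *string* is a set $S(n,c)=\{cq^{n-1},cq^{n-3},\dots,cq^{1-n}\}$ with $c\ne0$ and $1\le n\le d$. A *family* is a multiset $\mathcal S=\{S_1,\dots,S_r\}$ of strings of total length $d$. For $s\neq0$ put $\bar s=\alpha\beta/s$, and set

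$$P_{\mathcal S}(\lambda)=\prod_{k=1}^r\prod_{s\in S_k}(s+\bar s-\lambda).$$

Two strings are *linked* if their union is a string different from both. A family is *separated* if, for $j\ne k$, the string $S_j$ is not linked to $S_k$ and, when $\alpha\beta\ne0$, is not linked to $\bar S_k$. This adapts "strongly in general position" from [IT4]. A family is *$(\alpha,\beta)$-admissible* if it is separated and none of its strings contains $1$, $\alpha$, $\beta$ or $\alpha\beta$.

A finite-dimensional $\boxtimes_q$-module is *standard of diameter $d$* if each $x_{ij}$ is diagonalizable with eigenvalues $q^d,q^{d-2},\dots,q^{-d}$, and there are four flags $F^i=(F^i_n)_{n=0}^d$ such that:

- the first $n+1$ eigenspaces of $x_{ij}$ span $F_n^i$;
- the last $n+1$ eigenspaces of $x_{ij}$ span $F_n^j$.

For $q$ not a root of unity, every finite-dimensional irreducible module of type 1 is standard of some diameter [IT1, Theorems 12.3, 16.1].

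### 1.3. Results

A *lift* of an $(\alpha,\beta)$-pair $A,B$ on $V$ is a standard $\boxtimes_q$-module structure of diameter $d$ on $V$ such that

$$A=x_{01}+\alpha x_{12},\qquad B=x_{23}+\beta x_{30}.\tag{3}$$

Section 3 defines a tensor product $V(\mathcal S)$ of evaluation modules, with one factor of dimension $|S_k|+1$ for each string.

**Theorem A.** *Let $A,B$ be an $(\alpha,\beta)$-pair with Drinfel'd polynomial $P$. Its lifts are in bijection with the separated families $\mathcal S$ satisfying $P_{\mathcal S}=P$. The lift attached to $\mathcal S$ is isomorphic to $V(\mathcal S)$.*

1. *If $\alpha\beta\ne0$, a lift always exists, and $\mathcal S$ is unique up to replacing strings $S$ by $\bar S$. Group the strings with $S\ne\bar S$ into classes $\{S,\bar S\}$, and let $m_1,\dots,m_k$ be the multiplicities of these classes in $\mathcal S$. The number of lifts is exactly*
$$(m_1+1)(m_2+1)\cdots(m_k+1).$$
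2. *If $\alpha\beta=0$, a lift exists if and only if $P(0)\ne0$, and it is then unique.*
3. *If $q$ is not a root of unity, every type 1 module structure satisfying (3) is a lift.*

For generic $P$ there are $2^d$ lifts in case (1). A Leonard pair has a single string. Its lifts are $\mathbf V_d(t)$ and $\mathbf V_d(a^2b^2/t)$, so we recover the theorem of [IRT] and see that there are no further structures.

**Theorem B.**

1. *The irreducible standard $\boxtimes_q$-modules of diameter $d$ are the modules $V(\mathcal S)$ with $\mathcal S$ a $(0,0)$-admissible family. They are pairwise nonisomorphic.*
2. *The operators (3) form a TD pair on $V(\mathcal S)$ if and only if $\mathcal S$ is $(\alpha,\beta)$-admissible.*

**Corollary C.** *Let $A,B$ be an $(\alpha,\beta)$-pair that has a lift, for example any pair of $q$-Racah type.*

1. *We have $\sum_i(\dim E_iV)\,t^i=\prod_k(1+t+\dots+t^{|S_k|})$.*
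2. *For any lift, let $U_n$ be the $q^{d-2n}$-eigenspace of $x_{02}$. On $\bigoplus U_n$, the operators $A$ and $B$ are block tridiagonal, with scalar diagonal blocks $(1+\alpha)q^{d-2n}$ and $(1+\beta)q^{2n-d}$. The operator $qAB-q^{-1}BA$ is block upper triangular, and $qBA-q^{-1}AB$ is block lower triangular.*

Part (1) proves [IT2, Conjecture 14.1] for all pairs of $q$-Racah type. Part (2) extends the compact basis of [IRT, §17].

**What is new.** To my knowledge, Theorem A(1) and Corollary C(2) have not appeared beyond Leonard pairs. For $q$ not a root of unity, A(2) is due to [IT1, FN] and B(1) follows from [CP, IT1, Mi]. If also $\mathbb F=\mathbb C$, then B(2) and C(1) are essentially in [IT4], and A(1) could be derived by combining these results. The proof here does not use those classifications. It covers roots of unity and positive characteristic, where I know of no earlier proof even of the tensor product description of $q$-Racah pairs. The cases $q^2=\pm1$ are not treated.

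## 2. Strings

Since $q^2$ has order greater than $d$, a string is a proper interval in a path or cycle $sq^{2\mathbb Z}$. The set $S(n,c)$ determines $n$ and $c$, and it does not contain its *neighbours* $cq^{\pm(n+1)}$.

If $|S|+|T|\le d$, then $S\cup T$ cannot fill a cycle, so $S$ and $T$ behave like intervals of integers. In particular:

$$\text{if }|T|\le|S|,\ |S|+|T|\le d,\text{ and }T\text{ contains a neighbour of }S,\text{ then }S,T\text{ are linked.}\tag{4}$$

**Lemma 1.**

(a) *If $\mathcal S$ is not separated, there is a separated family with the same polynomial and a smaller value of $\prod_k(|S_k|+1)$.*

(b) *Let $\mathcal S,\mathcal S'$ be separated with $P_{\mathcal S}=P_{\mathcal S'}$. If $\alpha\beta=0$, they are equal. If $\alpha\beta\ne0$, they differ by replacements $S\mapsto\bar S$.*

*Proof.* (a) After a replacement $S\mapsto \bar S$ if necessary, two members are linked. Replace them by their union and their intersection, omitting an empty intersection. The polynomial is unchanged and the product strictly decreases. Repeat until the family is separated.

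(b) Let $T$ be a longest string in the two families, say $T\in\mathcal S'$. We show that $T$ occurs in $\mathcal S$, up to a bar when $\alpha\beta\neq0$. We can then cancel it and repeat.

Suppose $\alpha\beta=0$. The polynomial determines the multiset union of the strings. Let $S$ be a longest member of $\mathcal S$ that meets $T$. If $T\not\subseteq S$, then $T$ contains a neighbour of $S$. This neighbour lies in another member of $\mathcal S$, which is no longer than $S$, contradicting (4). Hence $T\subseteq S$, and $T=S$.

Suppose $\alpha\beta\ne0$. Let $\mu(s)$ count how many of the $2r$ strings $S_k,\bar S_k$ contain $s$. This is the order of vanishing of $P_{\mathcal S}(z+\bar z)$ at $z=s$, so it is the same for both families.

Let $S=S(n,c)$ be a longest one among those of the $2r$ strings that meet $T$. We may assume $S=S_1$. If $s\in T$ is a neighbour of $S$ or of $\bar S$, then by (4) it lies in no $S_k$ or $\bar S_k$ with $k\ne1$. Since $\mu(s)\geq1$, it lies in exactly one of $S,\bar S$, and $\mu(s)=1$. As $T$ is an interval, it follows that $T\subseteq S\cup\bar S$.

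Assume $T$ lies in neither $S$ nor $\bar S$. Choose $s\in T\setminus S$ and $s'\in T\setminus\bar S$ as close together in $T$ as possible. The points between them lie in $S\cap\bar S$. Let $q^{2\epsilon}$, with $\epsilon=\pm1$, be the step leading from $s$ towards $s'$. Then $sq^{2\epsilon}\in S$ and $s'q^{-2\epsilon}\in\bar S$, so

$$s=cq^{-\epsilon(n+1)},\qquad s'=\bar c\,q^{\epsilon(n+1)}=\bar s .$$

Thus $s\in T\cap\bar T$ and $\mu(s)\ge2$. But $s$ is a neighbour of $S$, so $\mu(s)=1$. This contradiction shows that $T=S$ or $T=\bar S$. ∎

## 3. Tensor products

On a graded space $M=\bigoplus_{i=0}^mM_i$, let $K$ act on $M_i$ as $q^{m-2i}$. We consider such spaces with operators $X_0,X_1$ of degree $1$ and $X_2,X_3$ of degree $-1$. Put $(\epsilon_0,\epsilon_1,\epsilon_2,\epsilon_3)=(1,-1,-1,1)$. On a tensor product, with its total grading, let $X_j$ act as

$$X_j\otimes1+K^{\epsilon_j}\otimes X_j.\tag{5}$$

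This rule is associative.

Let $N(n,c)$ have basis $v_0,\dots,v_n$, with $\deg v_i=i$ and

$$\begin{aligned}
X_0v_i&=cq^{-i}\langle i+1\rangle v_{i+1},&X_1v_i&=-q^{i+1-n}\langle i+1\rangle v_{i+1},\\
X_2v_{i+1}&=q^i\langle n-i\rangle v_i,&X_3v_{i+1}&=-c^{-1}q^{n-i-1}\langle n-i\rangle v_i .
\end{aligned}\tag{6}$$

Basis vectors with indices out of range are zero. For a family $\mathcal S$, list its strings $S(n_k,c_k)$ so that $n_1\ge\dots\ge n_r$, and put

$$V(\mathcal S)=N(n_1,c_1)\otimes\dots\otimes N(n_r,c_r).$$

In any such tensor product, $\mathbf 1=v_0\otimes\dots\otimes v_0$ spans degree zero. We write $\mathbf 1^*$ for its coordinate functional. Define

$$x_j=K^{\epsilon_j}+X_j,\qquad R=X_0+\alpha X_1,\qquad L=X_2+\beta X_3,$$

and define $A,B$ by (3). On the degree $i$ part of $V(\mathcal S)$ we have $A=\theta_i+R$ and $B=\theta_i^*+L$. So $A$, $B$ and the $x_j$ are block triangular with distinct scalar diagonal blocks, and hence diagonalizable. Let $E^{(j)}_i$ be the eigenprojection of $x_j$ for $q^{d-2i}$.

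**Lemma 2.** *The following hold on $V=V(\mathcal S)$, for every family $\mathcal S$.*

(a) *The $x_j$ satisfy the $q$-Weyl and $q$-Serre relations among themselves.*

(b) *Each of $A,B$ is tridiagonal on the eigenspaces of the other, and $x_j$ is tridiagonal on those of $x_{j+2}$.*

(c) *$\sum_{i\ge d-n}E_i^{(j)}V=\sum_{i\le n}E_i^{(j+1)}V$ for $0\le n\le d$.*

*Proof.* Part (c) says that $E_k^{(j+1)}E_i^{(j)}=0$ for $i+k>d$ and $E_i^{(j)}E_k^{(j+1)}=0$ for $i+k<d$. Write all projections by Lagrange's formula and clear denominators. Every assertion then becomes a matrix identity over $\mathbb Z[q^{\pm1},c_1^{\pm1},\dots,c_r^{\pm1},\alpha,\beta]$. We may therefore assume that the parameters are algebraically independent complex numbers.

Now (6) describes the module $\mathbf V_n(c^{-1})$ in a $[0,2,3,1]$-basis [IRT, Theorem 11.1]. The $x_j$ and $K^{\pm1}$ are the equitable generators of $U_q(L(\mathfrak{sl}_2))$ [IT1, §8]. In terms of Chevalley generators, $K=k_0=k_1^{-1}$, and $X_0,X_1,X_2,X_3$ are scalar multiples of $e_0^-k_0,\ e_1^+,\ e_1^-k_1,\ e_0^+$. Rule (5) is the usual coproduct. This gives (a).

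Take $a^{-2}=\alpha$ and $b^{-2}=\beta$. By [T1], the relations in (a) imply the $q$-Dolan/Grady relations for $aA,bB$. Multiplying the first of these by $E_i$ on the left and $E_j$ on the right gives

$$(\theta_i-\theta_{j-1})(\theta_i-\theta_j)(\theta_i-\theta_{j+1})E_iBE_j=0,$$

where $\theta_{-1},\theta_{d+1}$ are given by the same formula as the other $\theta_i$. So $E_iBE_j=0$ for $|i-j|>1$. The other cases of (b) follow in the same way from the second $q$-Dolan/Grady relation and the $q$-Serre relations.

Finally, the $q$-Weyl relation gives $(x_{j+1}-q^{2i-d})E_i^{(j)}V\subseteq E_{i+1}^{(j)}V$, with $E_{d+1}^{(j)}=0$. This implies (c). ∎

Define $\zeta_i$ on a tensor product by $L^iR^i\mathbf 1=\zeta_i\mathbf 1$, and define its polynomial by (2), with its top degree in place of $d$. The next computation follows [IT3, IT4].

**Lemma 3.** *The polynomial of $V(\mathcal S)$ is $P_{\mathcal S}$.*

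*Proof.* Using $q^{\mp k}h+q^{\pm1}\langle k\rangle=\langle k+1\rangle$, one checks from (6) that

$$N(n+1,cq^{-1})\to N(n,c)\otimes N(1,cq^{-n-1}),\qquad v_i\mapsto q^iv_i\otimes v_0+q^{i-1}v_{i-1}\otimes v_1,$$

commutes with every $X_j$. Iterating, $V(\mathcal S)$ embeds in the tensor product of the spaces $N(1,s)$ over all elements $s$ of all its strings, with $\mathbf 1\mapsto\mathbf 1$. So it suffices to show that tensoring on the right by $N(1,s)$ multiplies the polynomial by $s+\bar s-\lambda$.

Let $M$ have top degree $m<d$, and put $k=q^{m+1-i}$. In $M\otimes N(1,s)$, summing a geometric series gives

$$R^i(\mathbf 1\otimes v_0)=R^i\mathbf 1\otimes v_0+\langle i\rangle(sk-\alpha k^{-1})\,R^{i-1}\mathbf 1\otimes v_1 .$$

Likewise, for $y\in M_{i-1}$,

$$L^i(y\otimes v_1)=\langle i\rangle(k^{-1}-\beta s^{-1}k)\,L^{i-1}y\otimes v_0 .$$

So the coefficients $\gamma_i=\zeta_i/(\langle1\rangle\cdots\langle i\rangle)^2$ of $M$ are replaced by $\gamma_i+(s+\bar s-\omega_{m+1-i})\gamma_{i-1}$. Write $p_l=\prod_{j=0}^{l-1}(\omega_j-\lambda)$. The new polynomial is

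$$\sum_{i=0}^m\gamma_i\bigl(p_{m+1-i}+(s+\bar s-\omega_{m-i})p_{m-i}\bigr)=(s+\bar s-\lambda)\sum_{i=0}^m\gamma_ip_{m-i}.\qquad∎$$

We have $\omega_0=\alpha+\beta$ and

$$(\theta_0-\theta_j)(\theta_0^*-\theta_j^*)=\langle j\rangle^2(\omega_{d-j}-1-\alpha\beta).$$

Hence $P(\alpha+\beta)$ and $P(1+\alpha\beta)$ are nonzero multiples of $\zeta_d$ and $\Sigma$, respectively. Whenever $P=P_{\mathcal S}$, it follows that

$$\zeta_d\,\Sigma\ne0\iff\text{no string of }\mathcal S\text{ contains }1,\alpha,\beta\text{ or }\alpha\beta.\tag{7}$$

## 4. Irreducibility

In this section a *submodule* is a graded subspace invariant under $R$ and $L$.

**Proposition 4.** *If $\mathcal S$ is $(\alpha,\beta)$-admissible, the only submodules of $V(\mathcal S)$ are $0$ and $V(\mathcal S)$.*

We build a boundary monodromy matrix in the manner of Sklyanin [Sk]. We then evaluate it at special points, as in the arguments of Tarasov and Molev for Yangians and twisted Yangians [Mo]. The difficulty is that its entries are not given as polynomials in $R$ and $L$. Lemma 6 shows that they still preserve the submodules that matter, using only $q^4\ne1$.

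### 4.1. The R-matrix

Write $R_+=X_0$, $R_-=\alpha X_1$, $L_-=X_2$ and $L_+=\beta X_3$. Then $R=R_++R_-$ and $L=L_++L_-$. An operator $X$ with subscript $\pm$ acts on tensor products as $X\otimes1+K^{\pm1}\otimes X$.

Given scalars with $r_-l_-=\alpha$ and $r_+l_+=\beta$, let $D=D(r_+,r_-,l_+,l_-)$ have basis $w_0,w_1$ of degrees $0,1$, with

$$R_\pm w_0=\pm hr_\pm w_1,\qquad L_\pm w_1=\mp hl_\pm w_0 .$$

Let $N=N(n,c)$ and $u=r_+l_-$. Put

$$\begin{aligned}
a_i&=uq^{n-i}-cq^{i-1},&b_i&=l_-c\langle i+1\rangle,\\
f_i&=uq^i-cq^{n-1-i},&g_i&=r_+q^{n-1}\langle n-i+1\rangle .
\end{aligned}$$

Omitting tensor signs, define $\Omega_D:N\otimes D\to D\otimes N$ and $\Omega'_D:D\otimes N\to N\otimes D$ by

$$\begin{aligned}
\Omega_D(v_iw_0)&=a_i\,w_0v_i+g_i\,w_1v_{i-1},&\Omega_D(v_iw_1)&=b_i\,w_0v_{i+1}+f_i\,w_1v_i,\\
\Omega'_D(w_0v_i)&=f_{i-1}\,v_iw_0-g_i\,v_{i-1}w_1,&\Omega'_D(w_1v_i)&=-b_i\,v_{i+1}w_0+a_{i+1}\,v_iw_1 .
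\end{aligned}$$

**Lemma 5.** *The map $\Omega_D$ commutes with $R_\pm$ and $L_\pm$. Moreover $\Omega_D'\Omega_D$ is the scalar $\delta(u)=q^{n-1}(u-cq^{n+1})(u-cq^{-n-1})$.*

*Proof.* The second claim is the identity $a_{i+1}f_i-b_ig_{i+1}=\delta(u)$.

For the first, put $p=q^{\pm1}$ according to the subscript of the operator. For a raising operator $v_i\mapsto\xi_iv_{i+1}$, $w_0\mapsto\xi w_1$, commutation amounts to

$$\begin{aligned}
\xi_ib_{i+1}&=p\,\xi_{i+1}b_i,&\xi_i(f_{i+1}-p^{-1}f_i)&=\xi b_i,\\
\xi_i(pa_i-a_{i+1})&=p^{n-2i}\xi b_i,&\xi_ig_{i+1}-p^{-1}\xi_{i-1}g_i&=\xi(a_i-p^{n-2i}f_i).
\end{aligned}$$

For a lowering operator $v_{i+1}\mapsto\eta_iv_i$, $w_1\mapsto\eta w_0$, it amounts to

$$\begin{aligned}
\eta_ig_i&=p^{-1}\eta_{i-1}g_{i+1},&\eta_i(a_i-pa_{i+1})&=\eta g_{i+1},\\
\eta_i(p^{-1}f_{i+1}-f_i)&=p^{n-2i-2}\eta g_{i+1},&p\,\eta_ib_i-\eta_{i-1}b_{i-1}&=\eta(p^{n-2i}a_i-f_i).
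\end{aligned}$$

Each equation follows by substitution from (6) and the identities

$$\begin{aligned}
f_{i+1}-q^{-1}f_i&=huq^i,&f_{i+1}-qf_i&=hcq^{n-1-i},\\
qa_i-a_{i+1}&=huq^{n-i},&q^{-1}a_i-a_{i+1}&=hcq^{i-1},\\
a_i-q^{n-2i}f_i&=cq^{n-1-i}\langle n-2i\rangle,&a_i-q^{2i-n}f_i&=uq^i\langle n-2i\rangle,
\end{aligned}$$

together with $\langle i+1\rangle\langle n-i\rangle-\langle i\rangle\langle n-i+1\rangle=h\langle n-2i\rangle$. ∎

### 4.2. Two intertwiners

Let $z$ be an indeterminate and put $\bar z=\alpha\beta/z$. Set

$$W=D(z,\alpha,\beta/z,1),\qquad \overline W=D(\beta/z,1,z,\alpha).$$

Their parameters $u$ are $z$ and $\bar z$. Both $\delta(z)$ and $\delta(\bar z)$ are nonzero Laurent polynomials. Hence $\Omega'_W$ and $\Omega'_{\overline W}$ also commute with $R_\pm$ and $L_\pm$.

For each tensor product $M$ of spaces $N(n_k,c_k)$, we define maps

$$\Phi_M:M\otimes W\to M\otimes\overline W,\qquad \Psi_M:M\otimes\overline W\to M\otimes W .$$

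For the empty product, take $\Phi=\operatorname{diag}(z-\alpha,\ \beta/z-1)$ and $\Psi=\operatorname{diag}(\beta/z-1,\ z-\alpha)$. These commute with $R$ and $L$ by inspection. Then put

$$\begin{aligned}
\Phi_{M\otimes N}&=(1\otimes\Omega'_{\overline W})(\Phi_M\otimes1)(1\otimes\Omega_W),\\
\Psi_{M\otimes N}&=(1\otimes\Omega'_W)(\Psi_M\otimes1)(1\otimes\Omega_{\overline W}).
\end{aligned}\tag{8}$$

On any tensor product,

$$R=R\otimes1+K\otimes R_++K^{-1}\otimes R_-,\tag{9}$$

and similarly for $L$. By induction, $\Phi_M$ and $\Psi_M$ preserve degree and commute with $R,L$. They are Laurent polynomials in $z$, and $\Psi_M\Phi_M$ is a nonzero scalar Laurent polynomial. In degree zero they act by the scalars

$$\begin{aligned}
\phi_M(z)&=(z-\alpha)\prod_kq^{n_k-1}(z-c_kq^{-n_k-1})(\bar z-c_kq^{n_k+1}),\\
\psi_M(z)&=(\beta/z-1)\prod_kq^{n_k-1}(\bar z-c_kq^{-n_k-1})(z-c_kq^{n_k+1}).
\end{aligned}\tag{10}$$

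Define the entries of $\Phi$ by $\Phi(y\otimes w_j)=\sum_i\Phi_{ij}y\otimes w_i$, and likewise for $\Psi$.

**Lemma 6.** *Let $Y$ be a submodule of a tensor product $V$. Suppose that no nonzero degree-preserving map $Y\to V/Y$ commutes with $R$ and $L$. Then all entries of $\Phi_V$ and $\Psi_V$ preserve $Y$.*

*Proof.* Put $\rho=h(zK-\alpha K^{-1})$ and $\tau=h(K^{-1}-\beta z^{-1}K)$. On $V\otimes W$, the operators $R$ and $L$ have matrices

$$\begin{pmatrix}R&0\\ \rho&R\end{pmatrix},\qquad\begin{pmatrix}L&\tau\\0&L\end{pmatrix}.$$

On $V\otimes\overline W$, one replaces $(\rho,\tau)$ by $(-\tau,-\rho)$. The intertwining property therefore gives

$$[R,\Phi_{00}]=\Phi_{01}\rho,\qquad [L,\Phi_{00}]=\rho\,\Phi_{10},\tag{11}$$

$$[R,\Phi_{10}]=\Phi_{11}\rho+\tau\Phi_{00},\tag{12}$$

$$[R,\Phi_{11}]=\tau\Phi_{01},\qquad [L,\Phi_{11}]=\Phi_{10}\tau.\tag{13}$$

The same equations hold for the induced maps $Y\to V/Y$, which we denote by the same symbols. As Laurent polynomials in $z$, the leading terms of $\rho$ and $\tau$ are $hKz$ and $hK^{-1}$. Both have invertible coefficients. So if the induced $\Phi_{00}$ is zero, then (11) and (12) show that all four induced maps are zero.

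Otherwise, write the leading term of $\Phi_{00}$ as $KHz^m$. Here $H:Y\to V/Y$ is nonzero and preserves degree. By (11), the maps $\Phi_{01}$ and $\Phi_{10}$ have $z$-degree at most $m-1$. By (12), the leading term of $\Phi_{11}$ is then $-K^{-1}Hz^{m-1}$.

Compare the coefficients of $z^m$ in (11) with those of $z^{m-1}$ in (13). For both $X=R$ and $X=L$ this gives

$$K^{-1}[X,KH]+[X,K^{-1}H]K=0.$$

Since $K^{-1}XK=q^{\pm2}X$, this says $(1+q^{\pm2})[X,H]=0$. Thus $H$ commutes with $R$ and $L$, contrary to the hypothesis.

So the entries of $\Phi_V$ preserve $Y$. Over $\mathbb F(z)$ the map $\Phi_V$ is invertible, so it maps $Y\otimes W$ onto $Y\otimes\overline W$. The claim for $\Psi_V$ follows because it is a scalar multiple of $\Phi_V^{-1}$. ∎

**Lemma 7.** *On $M\otimes N(n,c)$, the operators*

$$\Phi^\sharp(z)=\frac{\Phi_{01}}{\bar z-z},\qquad\Psi^\sharp(z)=\frac{\Psi_{10}}{\bar z-z}$$

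*are Laurent polynomials in $z$. For $0\le i<n$, put $s=cq^{n-1-2i}$ and $s'=cq^{2i+1-n}$. Then*

$$\Phi^\sharp(s)(\mathbf 1\otimes v_i)=cq^i\langle i+1\rangle\,\phi_M(s)\;\mathbf 1\otimes v_{i+1},\tag{14}$$

$$(\mathbf 1^*\otimes v_i^*)\circ\Psi^\sharp(s')=-cq^{n+i-1}\langle n-i\rangle\,\psi_M(s')\;\mathbf 1^*\otimes v_{i+1}^*.\tag{15}$$

*Proof.* Treat $c$ as a second indeterminate and work over $\mathbb F[z^{\pm1},c^{\pm1}]$.

If $\alpha\beta=0$, then $\bar z-z$ is a unit. Otherwise, identify $\overline W$ with $W$ by $\operatorname{diag}(1,\alpha)$. Modulo $\bar z-z$, the initial maps $\Phi,\Psi$ become scalars, and $\Omega_{\overline W},\Omega'_{\overline W}$ become $\Omega_W,\Omega'_W$. By (8) and Lemma 5, every $\Phi$ and $\Psi$ becomes a scalar. Hence their off-diagonal entries are divisible by $\bar z-z$.

At $z=s$, the coefficient $f_i$ of $\Omega_W$ vanishes. The first factor applied in (8) therefore sends $\mathbf 1\otimes v_i\otimes w_1$ to $c\langle i+1\rangle\,\mathbf 1\otimes w_0\otimes v_{i+1}$. The second multiplies this by $\phi_M(s)$. The $w_0$-component of the third contributes $q^i(\bar s-s)$. This proves (14) multiplied by $\bar s-s$.

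At $z=s'$, the coefficient $a_{i+1}$ of $\Omega'_W$ vanishes. Hence

$$(v_i^*\otimes w_1^*)\circ\Omega'_W=-s'q^{n-1}\langle n-i\rangle\;w_0^*\otimes v_{i+1}^* .$$

Composing with $\Psi_M$ contributes $\psi_M(s')$. Composing with $\Omega_{\overline W}$ on $N\otimes w_0$ contributes $q^{n-i-1}(\bar s'-s')$. This proves (15) multiplied by $\bar s'-s'$.

Both extra factors are nonzero in the domain $\mathbb F[c^{\pm1}]$. Cancel them, and then specialize $c$. ∎

### 4.3. Proof of Proposition 4

We use induction on the number of tensor factors, starting from the empty product. Write $V=M\otimes N$ with $N=N(n,c)$, and assume that $M$ has no proper nonzero submodule.

The string $S=S(n,c)$ is no longer than any earlier string. By (4), for $s\in S$, neither $s$ nor $\bar s$ is a neighbour of an earlier string. Also $s\ne\alpha,\beta$. So (10) gives $\phi_M(s)\psi_M(s)\ne0$, and all the scalars in (14) and (15) are nonzero.

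Let $Y$ be the submodule generated by $V_0$. Since $(V/Y)_0=0$, Lemma 6 applies, and $\Phi^\sharp$ preserves $Y$. By (14), $\mathbf 1\otimes N\subseteq Y$. By (9), the space $\{y\in M:y\otimes N\subseteq Y\}$ is a submodule of $M$. It contains $\mathbf 1$, so it equals $M$. Therefore $Y=V$.

Let $Z$ be the largest submodule with $Z_0=0$. The image of a degree-preserving homomorphism $Z\to V/Z$ is a submodule with zero degree-zero part, so it vanishes by maximality of $Z$. Lemma 6 applies again, and $\Psi^\sharp$ preserves $Z$. By (15) and induction on $i$, every functional $\mathbf 1^*\otimes v_i^*$ vanishes on $Z$.

Let $M'\subseteq M$ be the smallest subspace with $Z\subseteq M'\otimes N$. It is graded, and by (9) it is a submodule. We have just shown that $M'_0=0$. So $M'=0$ and $Z=0$.

Every nonzero submodule of $V$ therefore contains $V_0$, and hence equals $V$. ∎

### 4.4. From graded irreducibility to TD pairs

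**Proposition 8.** *The operators $A,B$ form a TD pair on $V=V(\mathcal S)$ if and only if $\mathcal S$ is $(\alpha,\beta)$-admissible. In that case they form an $(\alpha,\beta)$-pair with Drinfel'd polynomial $P_{\mathcal S}$.*

*Proof.* If $A,B$ form a TD pair, the grading is its split decomposition. So the last assertion follows from Lemmas 2 and 3.

Suppose $\mathcal S$ is admissible. By Lemma 2, only irreducibility remains. Let $Y\ne0$ be invariant under $A$ and $B$. Then $\bigoplus_i(Y\cap V_i)$ is a submodule. By Proposition 4, it suffices to show that $\mathbf 1\in Y$.

The dual space also has no proper nonzero submodule. The same reasoning, applied to the annihilator of $Y$, shows that $\mathbf 1^*$ does not vanish on $Y$. Since $\ker\mathbf 1^*=\sum_{i\ge1}E_iV$, the space $Y$ contains the line $E_0V$. This line is spanned by

$$y=\sum_{i=0}^d\frac{R^i\mathbf 1}{\prod_{j=1}^i(\theta_0-\theta_j)}.$$

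On $V_i$ we have $E_0^*L=(\theta_0^*-\theta_i^*)E_0^*$, so $E_0^*y=\Sigma\,\mathbf 1$. By (7), $\Sigma\neq0$. Thus $\mathbf 1\in Y$.

Conversely, suppose $A,B$ form a TD pair. By (F3) and (7), every family with polynomial $P_{\mathcal S}$ avoids $1,\alpha,\beta,\alpha\beta$. If $\mathcal S$ were not separated, Lemma 1(a) would give an admissible $\mathcal S'$ with the same polynomial and $\dim V(\mathcal S')<\dim V(\mathcal S)$. The two TD pairs would be isomorphic by (F2), a contradiction. ∎

## 5. Standard modules

Call two flags *opposite* if they are the partial sums, taken from the two ends, of one direct sum decomposition. Suppose $F^0,\dots,F^3$ are mutually opposite, and define $x_{ij}$ to act as $q^{d-2n}$ on $F^i_n\cap F^j_{d-n}$. Every standard module arises this way.

**Lemma 9.** *Fix $i$, and put $U_n=F^i_n\cap F^{i+2}_{d-n}$ and $U'_n=F^{i+1}_n\cap F^{i+3}_{d-n}$. The following are equivalent.*

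(a) *The $q$-Weyl relations hold for $(x_{i+2,i},\,x_i)$ and $(x_i,\,x_{i+1,i+3})$.*

(b) *$(x_i-q^{d-2n})U_n\subseteq U_{n-1}$ and $(x_i-q^{2n-d})U'_n\subseteq U'_{n-1}$ for all $n$, where $U_{-1}=U'_{-1}=0$.*

(c) *$x_i$ is tridiagonal on the eigenspaces of $x_{i+2}$.*

*Proof.* On $U_n$ and $U'_n$ respectively, the relations in (a) read

$$(x_{i+2,i}-q^{2n-2-d})(x_i-q^{d-2n})=0,\qquad (x_{i+1,i+3}-q^{d-2n+2})(x_i-q^{2n-d})=0.$$

For $n\ge1$ these are the inclusions in (b). For $n=0$ both conditions hold automatically, because $U_0$ and $U_0'$ are the extreme eigenspaces of $x_i$. So (a) and (b) are equivalent.

Condition (c) says that $x_iF^j_n\subseteq F^j_{n+1}$ for $j=i+2$ and $j=i+3$, which follows from (b). Conversely, we always have

$$(x_i-q^{d-2n})F_n^i\subseteq F^i_{n-1},\qquad (x_i-q^{2n-d})F_n^{i+1}\subseteq F^{i+1}_{n-1}.$$

Intersecting these inclusions with those from (c) gives (b). ∎

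**Lemma 10.** *On an irreducible standard module $V$ of diameter $d$, the operators $x_0,x_2$ form a $(0,0)$-pair.*

*Proof.* Tridiagonality follows from Lemma 9. Let $Y$ be a minimal nonzero subspace invariant under $x_0,x_2$. The restrictions to $Y$ form a TD pair, of diameter $m$ say. For each operator, the eigenvalues occurring on $Y$ are consecutive, since a gap would give a smaller invariant subspace.

Let $p_j$ be least with $Y\cap F^j_{p_j}\ne0$. Then $Y\subseteq F^j_{p_j+m}$, and

$$p_0+p_1=p_2+p_3=d-m .$$

For $i\in\{0,1\}$ and $j\in\{2,3\}$ we have $F^i_{p_i}\cap F^j_{p_j+m}\ne0$. These flags are opposite, so $p_i+p_j\ge d-m$. Adding the four inequalities shows that each is an equality.

Apply (F1) to $Y$, reversing the orderings as needed. We obtain

$$Y=\bigoplus_{k=0}^mY\cap F^i_{p_i+k}\cap F^j_{d-p_i-k}.$$

So $Y$ is invariant under every generator joining $i$ and $j$. It is therefore a $\boxtimes_q$-submodule, and $Y=V$. ∎

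**Proof of Theorem B.** Let $\mathcal S$ be $(0,0)$-admissible, and put $F^j_n=\sum_{i\le n}E_i^{(j)}V(\mathcal S)$. By Lemma 2(c), the two eigenflags of $x_j$ are $F^j$ and $F^{j+1}$.

By Proposition 8 with $\alpha=\beta=0$, the operators $x_0,x_2$ form a TD pair. By (F1), the flags $F^0,F^2$ are opposite, and so are $F^1,F^3$. Define the generators $x_{i,i+2}$ from these flags. Then $x_{i,i+2}x_{i+2,i}=1$, and Lemmas 2 and 9 give all the other relations. Thus $V(\mathcal S)$ is an irreducible standard module.

Conversely, let $V$ be an irreducible standard module of diameter $d$. Let $Q$ be the Drinfel'd polynomial of the $(0,0)$-pair $x_0,x_2$ from Lemma 10. By (F3), $Q(0)Q(1)\ne0$. Start with the roots of $Q$ as one-element strings. Lemma 1 then gives a unique $(0,0)$-admissible family $\mathcal S$ with polynomial $Q$.

By (F2), there is an isomorphism $V\to V(\mathcal S)$ commuting with $x_0,x_2$. It preserves the four flags, so it commutes with all eight generators. Since $Q$ is an invariant of the module and determines $\mathcal S$, different families give nonisomorphic modules. This proves (1). Part (2) is Proposition 8. ∎

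## 6. Proofs of Theorem A and Corollary C

**The bijection.** Let $\mathcal S$ be separated with $P_{\mathcal S}=P$. By (F3) and (7), it is $(\alpha,\beta)$-admissible, and hence also $(0,0)$-admissible. By Proposition 8 and (F2), the given pair is isomorphic to the pair (3) on $V(\mathcal S)$. Transporting the module structure gives a lift.

Conversely, any lift is irreducible, because $A,B$ act irreducibly. By Theorem B it is isomorphic to $V(\mathcal S)$ for a unique $\mathcal S$. By Proposition 8 this family is separated and satisfies $P_{\mathcal S}=P$.

An isomorphism between two lifts commutes with $A$ and $B$, so it is a scalar by Schur's lemma. Isomorphic lifts are therefore equal. This establishes the bijection.

**Parts (1) and (2).** The polynomial $P$ has leading term $(-\lambda)^d$. If $\alpha\beta\ne0$, every element of $\mathbb F$ has the form $s+\bar s$ with $s\ne0$. If $\alpha\beta=0$, exactly the nonzero elements do. So a family with polynomial $P$ exists precisely in the stated cases.

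Lemma 1 gives a separated such family and describes all the others. When $\alpha\beta\neq0$, replacing strings by their bars preserves separation. A class $\{S,\bar S\}$ of multiplicity $m$ with $S\ne\bar S$ contributes $m+1$ choices, according to the number of copies of $S$.

**Part (3).** A type 1 structure satisfying (3) is irreducible, so it is standard of some diameter $d'$. By Lemma 9(b), $A$ is triangular on the eigenspaces of $x_{31}$, with diagonal entries $q^{d'-2n}+\alpha q^{2n-d'}$ for $0\le n\le d'$. Counting eigenvalues gives $d'\ge d$.

Suppose $d'>d$. Equating $q^{d'}+\alpha q^{-d'}$ with some $\theta_i$ gives $\alpha=q^{d'+k}$ with $|k|\le d$. Doing the same for $q^{-d'}+\alpha q^{d'}$ gives $\alpha=q^{k'-d'}$ with $|k'|\le d$. One exponent is positive and the other is negative, which is impossible when $q$ is not a root of unity. Hence $d'=d$. ∎

**Proof of Corollary C.** The dimension of $E_iV$ equals that of the degree $i$ part of $V(\mathcal S)$. This gives (1).

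For (2), apply Lemma 9(b) for all four values of $i$. On the eigenspace $U_n$ of $x_{02}$:

- $x_0-q^{d-2n}$ and $x_3-q^{2n-d}$ map into $U_{n-1}$;
- $x_1-q^{d-2n}$ and $x_2-q^{2n-d}$ map into $U_{n+1}$.

This gives the claims about $A$ and $B$. Next write $[X,Y]_q=qXY-q^{-1}YX$. Then

$$[A,B]_q=[x_0,x_2]_q+\beta[x_0,x_3]_q+\alpha h+\alpha\beta[x_1,x_3]_q .$$

Only the first and last terms could raise $n$, and only by one. Their raising components carry the factors

$$q\cdot q^{d-2n-2}-q^{-1}q^{d-2n}=0,\qquad q\cdot q^{2n-d}-q^{-1}q^{2n+2-d}=0 .$$

So $[A,B]_q$ is block upper triangular. Shifting all indices by $2$ and exchanging $\alpha$ with $\beta$ gives the claim for $[B,A]_q$. ∎
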